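\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,esint}

\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{An elementary proof of the $\mathcal C^{2,\alpha}$ estimate for the complex Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32W20, 35B65}

\begin{document}

\begin{abstract}
Dinew, Zhang and Zhang showed that plurisubharmonic $\mathcal C^{1,1}$ solutions of $\det(u_{i\bar j})=f$ with $0<f\in\mathcal C^\alpha$ belong to $\mathcal C^{2,\alpha}$. We give a short proof whose only elliptic tools are integration by parts, a barrier and the regularity of harmonic functions.
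\end{abstract}
\maketitle

\section{introduction}

The model for Schauder theory of Monge-Amp\`ere equations is Caffarelli's theorem in the real case.

\begin{theorem}[\cite{Ca2}]
Let $\Omega\subset\mathbb R^n$ be a bounded convex domain and let $f\in\mathcal C^\alpha(\overline\Omega)$ be positive, $0<\alpha<1$. A convex viscosity solution of $\det(u_{ij})=f$ with zero boundary values lies in $\mathcal C^{2,\alpha}_{loc}(\Omega)$.
\end{theorem}

Its proof depends on convex geometry, which has no counterpart for plurisubharmonic functions. A local statement also needs some hypothesis on the solution, since $(1+|z_1|^2)|(z_2,\dots,z_n)|^{2-2/n}$ is singular but has a smooth positive complex Monge-Amp\`ere density (see \cite{BD}). Dinew, Zhang and Zhang \cite{DZZ} found that bounded second derivatives suffice. The purpose of this note is to give an elementary proof of their theorem.

\begin{theorem}\label{main}
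Let $\Omega\subset\C^n$ be a domain and $0<\alpha<1$. Assume that $u\in PSH(\Omega)\cap\mathcal C^{1,1}(\Omega)$ solves
$$\det(u_{i\bar j})=f,$$
where $f\in\mathcal C^\alpha(\Omega)$ and $f\ge\lambda>0$. Then $u\in\mathcal C^{2,\alpha}(\Omega')$ for every $\Omega'\Subset\Omega$, with a bound depending only on $n$, $\alpha$, $\lambda$, $\|f\|_{\mathcal C^\alpha(\Omega)}$, $\|u\|_{\mathcal C^{1,1}(\Omega)}$ and $\dist(\Omega',\partial\Omega)$.
\end{theorem}

\begin{remark}
The norm $\|u\|_{\mathcal C^{1,1}}$ is not listed in the statement in the arXiv version of \cite{DZZ}, but it enters the proof there, and the theorem is quoted with it in \cite{LLZ}. The solutions $|z|^2+t\,\mathrm{Re}\,z_1^3$ show that the bound has to depend on $u$. If the norms of $u$ and $f$ are only locally finite, one first shrinks $\Omega$.
\end{remark}

The earlier proofs rest on substantial regularity theorems. The one in \cite{DZZ} solves a Dirichlet problem at every scale. It uses the interior estimate of Bedford and Taylor \cite{BT}, smooth solvability \cite{CKNS}, Calabi's third order estimate \cite{RS} and linear Schauder theory. Yu Wang \cite{W} extended the operator to a concave uniformly elliptic one and applied Caffarelli's perturbation theorem \cite{Ca1}. This reduction is short and needs only a bound on $\Delta u$, but behind it stand the Evans-Krylov theorem and the Krylov-Safonov theory. Chen and Wang \cite{CW} derived an a priori estimate, with a smaller exponent, from the Liouville theorem of \cite{RS}. The hypothesis on $u$ has since been relaxed to $\mathcal C^{1,\beta}$, first in \cite{LLZ} and recently for all $\beta>1-2/n$ in \cite{DHH}. Both results are ultimately reduced to Theorem \ref{main}.

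Our proof uses none of these theorems and no Harnack inequality, and it solves no boundary value problem. Call $u$ flat on a ball if it is close to a quadratic polynomial there. We first show that flatness improves on smaller balls, which gives the exponent $\alpha$ directly. It remains to find a flat ball around every point. For this we blow up along scales at which the supremum of a discrete Laplacian of $u$ hardly changes. The limit is flat near almost every point, by Rademacher's theorem, and Hopf's barrier forces its Laplacian to equal the supremum at all those points. So the limit is smooth. Since we argue by compactness, the constants are not explicit.

The closest earlier argument is that of Caffarelli and Yuan \cite{CY} (see also \cite{Co}), who find a flat scale by following the supremum of a subsolution and applying the weak Harnack inequality. Improvement of flatness by compactness is a classical method; compare \cite{GM,Ca1,Sa}. It is combined with almost everywhere twice differentiability in \cite{ASS,SY}. The discrete Laplacian appears in \cite{BT}, and its subsolution property is used, together with the weak Harnack inequality, in \cite[Chapter 6]{CC} and \cite{DHH}. What seems to be new is that the improvement of flatness, which is needed anyway, lets a barrier take the place of that inequality.

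\section{preliminaries}

Besides the Arzel\`a-Ascoli theorem, we take three facts for granted.
\begin{itemize}
\item (Rademacher) A Lipschitz map is differentiable almost everywhere, and this derivative is its distributional derivative.
\item (Rellich) On a ball, a bounded sequence in $W^{1,2}$ has a subsequence converging in $L^2$.
\item (Weyl) An $L^2$ function that is harmonic as a distribution is smooth, and on compact subsets each of its derivatives is bounded by a constant times its $L^2$ norm.
\end{itemize}

All functions are real valued. We write $D^2u$ and $\Delta u$ for the real Hessian and Laplacian, $H(u)=(u_{i\bar j})$ for the complex Hessian, $[\,\cdot\,]_\alpha$ for the H\"older seminorm, and $B_r=B_r(0)$. For $\mathcal C^{1,1}$ functions, relations between second derivatives are meant almost everywhere.

Let $\M_K$ be the convex set of Hermitian matrices $A$ with $K^{-1}I\le A\le KI$. Fix $K\ge1$. We call $u\in\mathcal C^{1,1}$ \emph{admissible} on a ball if
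$$|D^2u|\le K,\qquad H(u)\in\M_K,\qquad f:=\det H(u)\in\mathcal C^\alpha .$$
Admissibility is preserved by adding affine functions, and by the rescaling $u\mapsto r^{-2}u(x+r\,\cdot)$, which multiplies $[f]_\alpha$ by $r^\alpha$. The letters $C,c$ denote positive constants depending only on $n,\alpha,K$.

For $A,A'\in\M_{2K}$ we have the concavity inequality
\begin{equation}\label{conc}
\tr\big(A^{-1}(A'-A)\big)\ge\log\det A'-\log\det A+c|A'-A|^2 .
\end{equation}
To see it, sum $\mu-1\ge\log\mu+c(\mu-1)^2$ over the eigenvalues $\mu\in[(2K)^{-2},(2K)^2]$ of $A^{-1/2}A'A^{-1/2}$.

If $\psi\in\mathcal C^{1,1}$ and $H(\psi)\in\M_{2K}$, the linearized operator at $\psi$ is
$$L_\psi v=\det H(\psi)\,\tr\big(H(\psi)^{-1}H(v)\big)=\sum U^{i\bar j}v_{i\bar j},$$
where $(U^{i\bar j})$ is the cofactor matrix of $H(\psi)$. The following properties are standard.

\begin{lemma}\label{lin}
Let $L$ be such an operator, or an average of such operators, and let $v\in\mathcal C^{1,1}$.
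\begin{enumerate}
\item[(a)] $\int\phi\,Lv=\int v\,L\phi$ for every test function $\phi$.
\item[(b)] $\int_{B_{1/2}}|Dv|^2\le C\int_{B_1}\big(v^2+(Lv)^2\big)$.
\item[(c)] If $Lv\ge0$ in a relatively compact subdomain $G$, then $v\le\max_{\partial G}v$ in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For smooth $\psi$ we have $\sum_j\partial_{\bar j}U^{i\bar j}=0$, because $\bigwedge_{l\ne i}\bar\partial\psi_l$ is $\bar\partial$-closed. Hence
$$\int\phi\,Lv=-\int\mathrm{Re}\sum U^{i\bar j}v_i\phi_{\bar j}$$
whenever $\phi$ is Lipschitz and one of $v,\phi$ has compact support. The identity extends to $\psi\in\mathcal C^{1,1}$ by mollification and dominated convergence, and then to averages. The integrand on the right is a symmetric bilinear form in $Dv,D\phi$ with eigenvalues between $c$ and $C$. Symmetry gives (a). For (b), take $\phi=\zeta^2v$ with a cutoff $\zeta$ and use Cauchy's inequality. For (c), take $\phi=(v-t)^+$ on $G$ with $t>\max_{\partial G}v$. This gives $\int|D\phi|^2\le0$, so $\phi=0$.
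\end{proof}

Flatness will be measured by
$$E_u(x,r)=r^{-2}\min_P\Big(\fint_{B_r(x)}|u-P|^2\Big)^{1/2},$$
where $P$ runs over all real polynomials of degree at most two. This is a seminorm in $u$, continuous in $L^2(B_r(x))$ and invariant under the rescaling above. Clearly
\begin{equation}\label{scales}
E_u(x,\rho)\le(r/\rho)^{n+2}E_u(x,r)\qquad\text{for }\rho\le r,
\end{equation}
and $E_u\le K$ for admissible $u$, by Taylor's formula. We also need Campanato's criterion \cite{Cam}.

\begin{lemma}\label{camp}
Let $u$ be continuous on $B_2$ and let $B\subset B_1$ be a ball. If $E_u(x,r)\le Nr^\alpha$ for all $x\in B$ and $r\le1$, then $u\in\mathcal C^2(B)$ and $[D^2u]_{\alpha;B}\le CN$.
\end{lemma}

\begin{proof}
Let $u_r$ be the standard mollification of $u$ at scale $r$. Mollification does not change the Hessian of a quadratic polynomial. Subtracting the minimizing polynomial and differentiating the kernel, we therefore get
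$$|D^2u_r(x)-D^2u_{r/2}(x)|+r|D^3u_r(x)|\le CE_u(x,r)\le CNr^\alpha\qquad(x\in B).$$
Summing over the radii $2^{-j}r$ shows that $u\in\mathcal C^2(B)$ and $|D^2u-D^2u_r|\le CNr^\alpha$ on $B$. Thus $|D^2u(x)-D^2u(y)|\le CN(r^\alpha+r^{\alpha-1}|x-y|)$ for $x,y\in B$. Take $r=|x-y|/2$.
\end{proof}

\section{proof of main result}

\noindent\emph{Step 1. Flatness improves.}

\begin{proposition}\label{improve}
There are $\theta,\eps\in(0,1/4)$, depending only on $n,\alpha,K$, with the following property. If $u$ is admissible on $B_1$ and $0<t\le\eps$, then
$$E_u(0,1)\le t\quad\text{and}\quad\osc_{B_1}f\le\eps t\qquad\text{imply}\qquad E_u(0,\theta)\le\theta^\alpha t .$$
\end{proposition}

\begin{proof}
We choose $\theta$ at the end; no constant below depends on it. If no $\eps$ works, there are counterexamples $u_k,f_k,t_k$ with $\eps=1/k$. Let $P_k$ be the minimizing polynomial for $u_k$ on $B_1$, and put $A_k=H(P_k)$ and $v_k=(u_k-P_k)/t_k$. Then
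$$\fint_{B_1}v_k^2\le1,\qquad E_{v_k}(0,\theta)>\theta^\alpha .$$
We pass to subsequences freely. Fix $0\le\chi\in\mathcal C_c^\infty(B_1)$ with $\int\chi=1$ and $\chi\ge c$ on $B_{1/2}$. Integration by parts gives
\begin{equation}\label{mean}
\int\chi\,\big(H(u_k)-A_k\big)=t_k\int v_k\,H(\chi)=O(t_k).
\end{equation}
As $\int\chi H(u_k)\in\M_K$, we may assume that $A_k\in\M_{2K}$ and $A_k\to A\in\M_K$.

Let $L_k=\int_0^1L_{P_k+\tau(u_k-P_k)}\,d\tau$. By the fundamental theorem of calculus,
$$L_kv_k=g_k:=(f_k-\det A_k)/t_k .$$
Here $\osc g_k\le1/k$, and $|\int\chi g_k|=|\int v_kL_k\chi|\le C$ by Lemma \ref{lin}(a). So $g_k$ converges uniformly to a constant $\gamma$ with $|\gamma|\le C$. By Lemma \ref{lin}(b) and Rellich's theorem, $v_k\to v$ in $L^2(B_{1/2})$.

Since $f_k-\det A_k=O(t_k)$ uniformly, \eqref{conc} and \eqref{mean} give
$$c\int\chi\,|H(u_k)-A_k|^2\le\int\chi\,\tr\big(A_k^{-1}(H(u_k)-A_k)\big)-\int\chi\log\frac{f_k}{\det A_k}=O(t_k).$$
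Hence the coefficients of $L_k$ converge in $L^2(B_{1/2})$ to the cofactors of $A$. Letting $k\to\infty$ in $\int v_kL_k\phi=\int g_k\phi$, we find
$$\det A\,\tr\big(A^{-1}H(v)\big)=\gamma$$
as distributions in $B_{1/2}$. After subtracting a bounded multiple of $|z|^2$ and changing variables linearly, $v$ is harmonic. Thus $|D^3v|\le C$ on $B_{1/4}$, and Taylor's formula yields $\theta^\alpha\le E_v(0,\theta)\le C\theta$. Since $\alpha<1$, this is false for $\theta$ small in terms of $n,\alpha,K$.
\end{proof}

From now on $\theta$ and $\eps$ are fixed.

\begin{corollary}\label{reg}
Let $u$ be admissible on $B_2$ with $[f]_\alpha\le\eps^2/2$, let $B\subset B_1$ be a ball, and let $0<s\le1$. Suppose that for each $x\in B$ there is $r\in[s,1]$ with $E_u(x,r)\le\eps$. Then $u\in\mathcal C^2(B)$ and $[D^2u]_{\alpha;B}\le Cs^{-\alpha}$.
\end{corollary}

\begin{proof}
Fix such $x$ and $r$, and put $t_j=\eps\theta^{j\alpha}$. The oscillation of $f$ on $B_{\theta^jr}(x)$ is at most $\eps t_j$. So Proposition \ref{improve}, rescaled, gives $E_u(x,\theta^jr)\le t_j$ for all $j\ge0$ by induction. By \eqref{scales} we get $E_u(x,\rho)\le C(\rho/s)^\alpha$ for $\rho\le r$. The same bound holds for $r\le\rho\le1$, because $E_u\le K$. Now apply Lemma \ref{camp}.
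\end{proof}

\noindent\emph{Step 2. Every point has a flat scale.}

\smallskip
We use the discrete Laplacian
$$T_hu(x)=\frac{4(n+1)}{h^2}\Big(\fint_{B_h(x)}u-u(x)\Big),$$
which equals $\Delta u$ when $u$ is a quadratic polynomial. If $u$ is admissible, then $T_hu\in\mathcal C^{1,1}$, and Taylor's formula gives $|T_hu|\le C$. Where $D^2u$ is H\"older continuous, it also gives
\begin{equation}\label{taylor}
|T_hu(x)-\Delta u(x)|\le Ch^\alpha[D^2u]_{\alpha;B_h(x)} .
\end{equation}
Applying \eqref{conc} with $A=H(u)(x)$, $A'=H(u)(y)$ and averaging in $y$, we see that $T_hu$ is almost a subsolution:
\begin{equation}\label{sub}
L_u(T_hu)(x)\ge\frac{4(n+1)}{h^2}f(x)\fint_{B_h(x)}\log\frac{f(y)}{f(x)}\,dy\ge-Ch^{-2}\osc f .
\end{equation}

\begin{proposition}\label{flat}
There is $\delta\in(0,\eps^2/2]$, depending only on $n,\alpha,K$, such that every admissible $u$ on $B_1$ with $[f]_\alpha\le\delta$ satisfies $E_u(0,r)\le\eps$ for some $r\in[\delta,1]$.
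\end{proposition}

\begin{proof}
Suppose not. For each large $k$ take a counterexample $u$ with $\delta=4^{-6k}$, and let $h=4^{-3k}$. Then $L_u(T_hu)\ge-C$ by \eqref{sub}. The function $M(r)=\max_{\overline B_r}T_hu$ is nondecreasing and $|M|\le C$. So one of the $k$ radii $4^{-k-1},\dots,4^{-2k}$, call it $r_k$, satisfies $M(4r_k)-M(r_k)\le C/k$. Put
$$u_k(z)=r_k^{-2}\big(u(r_kz)-u(0)-Du(0)\cdot r_kz\big),\qquad w_k(z)=(T_hu)(r_kz).$$
Then $u_k$ is admissible on $B_5$, its density has H\"older seminorm at most $\eps^2/2$, and $w_k=T_{h_k}u_k$ with $h_k=h/r_k\to0$. Moreover,
\begin{gather}
L_{u_k}w_k\ge-Cr_k^2\quad\text{in }B_5,\label{A}\\
m_k:=\max_{\overline B_4}w_k\le\max_{\overline B_1}w_k+C/k,\label{B}\\
E_{u_k}(0,\rho)>\eps\quad\text{for }4^{-4k}\le\rho\le1.\label{C}
\end{gather}
Along a subsequence, $m_k\to m$ and $u_k$ converges uniformly on $B_5$ to some $v\in\mathcal C^{1,1}$.

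We claim that $\Delta v(a)=m$ at every $a\in B_1$ where $Dv$ is differentiable. At such a point $v-P=o(|z-a|^2)$ for some quadratic polynomial $P$. Choose $s>0$ so that $B_s(a)\subset B_1$ and $|v-P|\le\eps s^2/2$ on $B_{2s}(a)$. For large $k$ we then have $E_{u_k}(x,s)\le\eps$ for all $x\in B_s(a)$, and Corollary \ref{reg} gives $[D^2u_k]_{\alpha;B_s(a)}\le Cs^{-\alpha}$. By the Arzel\`a-Ascoli theorem and \eqref{taylor}, $v$ is $\mathcal C^2$ near $a$ and $w_k\to\Delta v$ uniformly near $a$. In particular $\Delta v(a)\le m$.

If $\Delta v(a)<m$, there are $\kappa>0$ and $\sigma\in(0,1)$ such that
\begin{equation}\label{gap}
w_k\le m_k-\kappa\quad\text{on }\overline B_\sigma(a)\text{ for all large }k.
\end{equation}
On the annulus $G=\{\sigma<|z-a|<3\}\subset B_4$ consider Hopf's barrier
$$b(z)=\kappa\sigma^{2q}\big(|z-a|^{-2q}-3^{-2q}\big),\qquad q=nK^2 .$$
The complex Hessian of $|z-a|^{-2q}$ is $q|z-a|^{-2q-2}\big((q+1)\Pi-I\big)$, where $\Pi$ is an orthogonal projection of rank one. For $A\in\M_K$ we have
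$$\tr\big(A^{-1}((q+1)\Pi-I)\big)\ge(q+1)K^{-1}-nK=K^{-1}.$$
Hence $L_{u_k}b\ge c\kappa\sigma^{2q}$ in $G$, and \eqref{A} gives $L_{u_k}(w_k+b)\ge0$ in $G$ for large $k$. Also $w_k+b\le m_k$ on $\partial G$: on the inner sphere by \eqref{gap} and $b\le\kappa$, and on the outer one because $b=0$ there. By Lemma \ref{lin}(c), $w_k\le m_k-b$ in $G$. Since $\overline B_1\subset B_2(a)$, this and \eqref{gap} give
$$\max_{\overline B_1}w_k\le m_k-\kappa\sigma^{2q}\big(2^{-2q}-3^{-2q}\big)$$
for all large $k$. This contradicts \eqref{B} and proves the claim.

By Rademacher's theorem, $\Delta v=m$ in $B_1$ as distributions. So $v-m|z|^2/(4n)$ is harmonic and $v$ is smooth in $B_1$. Therefore $E_v(0,\rho)<\eps$ for some $\rho\in(0,1)$. Then $E_{u_k}(0,\rho)<\eps$ for large $k$, contrary to \eqref{C}.
\end{proof}

\noindent\emph{Step 3. Conclusion.}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Lambda=\|D^2u\|_{L^\infty(\Omega)}$. The eigenvalues of $H(u)$ lie in $[0,\Lambda]$ and their product is at least $\lambda$. Hence $u$ is admissible on every ball in $\Omega$, with $K=\max\{1,\Lambda,\Lambda^{n-1}/\lambda\}$. Choose $R>0$ with $2R\le\dist(\Omega',\partial\Omega)$ and $R^\alpha[f]_\alpha\le\delta$.

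For $x_0\in\Omega'$, the function $R^{-2}u(x_0+Rz)$ is admissible on $B_2$, and Proposition \ref{flat} applies to it on $B_1(x)$ for every $x\in B_1$. Corollary \ref{reg} with $B=B_1$ and $s=\delta$ now shows that $u$ is $\mathcal C^2$ on $B_R(x_0)$ and
$$[D^2u]_{\alpha;B_R(x_0)}\le C(\delta R)^{-\alpha}.$$
For $x,y\in\Omega'$ with $|x-y|\ge R$ we simply have $|D^2u(x)-D^2u(y)|\le2\Lambda R^{-\alpha}|x-y|^\alpha$. These two bounds give the required estimate on $\Omega'$.
\end{proof}

\end{document}
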